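\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Conv}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\tm}{\mathsf{t}}

\title[A short proof of the convex projective combination theorem]{A short proof of the combination theorem in convex projective geometry}
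\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the combination theorem of Danciger--Gu\'eritaud--Kassel for graphs of groups acting on properly convex open subsets of real projective space.
The hypothesis of this theorem is an occultation condition on triples of consecutive vertices of the Bass--Serre tree.
By tilting a hyperplane until it touches a convex set, we show that occultation extends to any three vertices along a path.
Convexity of the combined domain, proper convexity, and discreteness all follow directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A combination theorem gives conditions under which several discrete groups generate a discrete group with no unexpected relations.
The prototypes concern Kleinian groups: they are due to Klein \cite{kle83} for free products, and to Maskit \cite{mas88} for amalgams and HNN extensions.
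Baker--Cooper \cite{bc08} obtained a version for hyperbolic manifolds of any dimension, in which discreteness comes from convexity.
In higher rank, combination theorems for Anosov subgroups have been proved by Dey--Kapovich \cite{dk} and Dey--Tsouvalas \cite{dt}, among others.

Convexity is also a classical source of discrete groups in projective geometry.
Local criteria for a union of convex tiles, glued along faces, to be convex appear in the work of Vinberg \cite{vin71}, Goldman \cite{gol90}, Kapovich \cite{kap07}, Ballas--Danciger--Lee \cite{bdl18}, and Blayac--Viaggi \cite{bv}.
Danciger--Gu\'eritaud--Kassel \cite{dgk} found a criterion, which they called \emph{occultation}, for convex sets that overlap.
Their main result \cite[Th.\,3.4]{dgk} is a combination theorem for arbitrary graphs of groups, with no hyperbolicity assumption.
One of its applications is that free products of $\ZZ$-linear groups are $\ZZ$-linear.

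In this paper we give a short proof of that theorem in full generality.
Apart from the construction of the Bass--Serre tree, we use only the elementary facts on separation and duality of convex sets in finite dimension.

\subsection{Occultation and trees of convex sets}

We fix a real vector space $V$ of finite dimension $d\geq 3$, and adopt the terminology of \cite{dgk}.

\begin{notation}
By a \emph{properly convex open set} we mean a nonempty bounded convex open subset $\Omega$ of some affine chart of $\PP(V)$.
Its dual $\Omega^*\subset\PP(V^*)$ is the set of projective hyperplanes that miss the closure~$\overline{\Omega}$.
A connected subset $X$ of an affine chart has the same convex hull in all affine charts containing it; we write $\Conv{X}$ for this hull.
\end{notation}

\begin{definition}[{\cite[Def.\,1.2]{dgk}}]
Let $A,B,C$ be properly convex open sets.
We say that $(A,B,C)$ is \emph{in occultation position} if
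\begin{enumerate}[label=(O\arabic*)]
  \item\label{O1} $B$ contains neither $A$ nor~$C$;
  \item\label{O2} $B$ meets both $A$ and~$C$, while $A$ and $C$ are disjoint;
  \item\label{O3} $\overline{B^*}\subset A^*\cup C^*$, that is, a hyperplane missing $B$ must miss $\overline{A}$ or~$\overline{C}$.
\end{enumerate}
\end{definition}

The combination theorem requires the formalism of graphs of groups, and is stated below as Theorem~\ref{thm:gog}.
Its geometric content is the following statement, in which there is no group.
Three vertices $u,v,w$ of a tree are called \emph{consecutive} if $u$ and $w$ are distinct neighbors of~$v$.

\begin{theorem}[{cf.\ \cite[Th.\,2.7]{dgk}}] \label{thm:tree}
Let $\T$ be a tree with at least three vertices.
To each vertex~$v$, attach a properly convex open subset $\Omega(v)$ of $\PP(V)$, in such a way that $(\Omega(u),\Omega(v),\Omega(w))$ is in occultation position whenever $u,v,w$ are consecutive.
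Then:
\begin{enumerate}
  \item\label{tree:1} the hull $\Omega(e):=\Conv{\Omega(v)\cup\Omega(w)}$ is a well-defined properly convex open set for each edge $e=\{v,w\}$, and so is the union $\Omega:=\bigcup_e\Omega(e)$;
  \item\label{tree:2} for $v\neq w$, the sets $\Omega(v)$ and $\Omega(w)$ meet if and only if $v$ and $w$ are adjacent;
  \item\label{tree:3} for $e\neq e'$, the intersection $\Omega(e)\cap\Omega(e')$ is equal to $\Omega(v)$ if $e,e'$ share a vertex~$v$, is equal to $\Omega(v)\cap\Omega(v')$ if $e,e'$ are disjoint and joined by an edge $\{v,v'\}$, and is empty in all other cases.
\end{enumerate}
\end{theorem}

In \cite[Th.\,2.7.(3)]{dgk} the intersection is said to be empty also in the second case of~\eqref{tree:3}.
This is incompatible with~\eqref{tree:2}, but the slip has no effect on \cite[Th.\,3.4]{dgk}.

\subsection{Strategy of proof}

The main point is that \ref{O3} holds for \emph{any} three vertices in order along a path of~$\T$ (Proposition~\ref{prop:distance}).
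To see why, let $\Omega_0,\dots,\Omega_n$ be the sets along a path, and let $X$ be a hyperplane that meets $\overline{\Omega_0}$ and misses~$\Omega_1$.
Tilt $X$ about a codimension-two subspace through a point of~$\overline{\Omega_0}$, in both directions, until it touches~$\overline{\Omega_1}$.
The two hyperplanes so obtained meet $\overline{\Omega_1}$, and by occultation they miss~$\overline{\Omega_2}$.
They are thus in the same situation as~$X$, one step further along the path.
By induction they miss~$\overline{\Omega_n}$, and then so does~$X$, which lies between them.

By duality, a segment joining the sets at the two ends of a path must cross every set along the way.
This shows that $\Omega$ is convex.
Applied to a segment reduced to a point, it also gives the intersection pattern, from which discreteness follows.
Finally, we obtain an affine chart in which $\Omega$ is bounded by perturbing a common supporting hyperplane of two adjacent sets.

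\subsection{Comparison with the original proof}

The only earlier proof that we know is that of \cite{dgk}, which proceeds by contracting edges.
It rests on a lemma about hulls of three sets \cite[Lem.\,2.4]{dgk} and on two lemmas about four sets \cite[Lem.\,2.5--2.6]{dgk}, which show that \ref{O1}--\ref{O3} survive when two adjacent sets are replaced by their hull.
These feed an induction on partitions of a finite tree into three subtrees \cite[Lem.\,2.8, Cor.\,2.9]{dgk}.
An infinite tree is then exhausted by finite ones, and proper convexity of the limit is proved by contradiction, through a study of separating subsets of spheres.
Here the sets are never modified and only \ref{O3} is propagated.
Both inductions are on the length of a path, so that branching plays no role and infinite trees need no separate treatment.

Several ingredients are borrowed from \cite{dgk}, starting with the use of the dual projective space.
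The statement of Proposition~\ref{prop:distance} could be extracted from \cite[Lem.\,2.8]{dgk}; our contribution is to prove it first, in a few lines, and to deduce the rest from it.
The passage from the boundary of a dual convex set to its interior along a chord occurs in the proof of \cite[Lem.\,2.5]{dgk}, where the chord is found by comparing areas on a sphere.
Lemma~\ref{lem:segment} extends an observation made for three sets in the proof of \cite[Lem.\,2.4]{dgk}.
The fact that a common supporting hyperplane of two adjacent sets supports all of $\Omega$ comes from the proof of \cite[Th.\,2.7]{dgk}.
The reduction from groups to trees is essentially that of \cite[\S\,3]{dgk}.
No result of \cite{dgk} is used in our proofs.

\subsection{Organization of the paper}

Section~\ref{sec:trees} contains the proof of Theorem~\ref{thm:tree}.
In Section~\ref{sec:groups} we add a group action, then state and prove the combination theorem for graphs of groups.

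\section{Trees of convex cones} \label{sec:trees}

We work with cones in~$V$, so that hulls and segments make sense before any affine chart has been found.
After two preliminary subsections, we prove the key Proposition~\ref{prop:distance} in Section~\ref{subsec:distance}.
We deduce convexity in Section~\ref{subsec:convex} and proper convexity in Section~\ref{subsec:proper}.

\subsection{Reminders: cones and linear forms}

The preimage in $V\sm\{0\}$ of a properly convex open set $\mathcal{O}$ consists of two opposite open convex cones, the \emph{lifts} of~$\mathcal{O}$.
If $K$ is a lift, then $\overline{K}\sm\{0\}$ is convex and projects onto~$\overline{\mathcal{O}}$.
We set
\begin{align*}
K^+ &:= \{ f\in V^* \mid f>0 \text{ on } K\},\\
K^* &:= \{ f\in V^* \mid f>0 \text{ on } \overline{K}\sm\{0\}\},\\
\Sigma(K) &:= K^+\sm K^*.
\end{align*}
The cone $K^*$ is open and convex, and is a lift of~$\mathcal{O}^*$.
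Its closure is the set of forms that are nonnegative on~$K$.
Since $K$ is open, a nonzero form that vanishes at a point of~$K$ takes both signs on~$K$.
Hence $K^+=\overline{K^*}\sm\{0\}$, and $K^+$ projects onto $\overline{\mathcal{O}^*}$.
The set $\Sigma(K)=\partial K^*\sm\{0\}$ of \emph{supporting forms} is homeomorphic to $\mathbb{S}^{d-2}\times\RR$; it is connected because $d\geq 3$.

\subsection{Basic tool: tilting a hyperplane}

\begin{lemma}[Tilting] \label{lem:tilt}
Let $K$ be a lift of a properly convex open set, let $f\in K^+$, and let $a\in V$.
Then $f$ is a convex combination of two forms $f_1,f_2\in\Sigma(K)$ such that $f_1(a)=f_2(a)=f(a)$.
\end{lemma}

\begin{proof}
Choose $b\in K$.
Since $d\geq 3$, there is a nonzero form $g$ with $g(a)=g(b)=0$.
It takes both signs on~$K$, so the set of $t\in\RR$ such that $f+tg\geq 0$ on~$K$ is a compact interval containing~$0$.
Let $f_1,f_2$ be the forms $f+tg$ at the endpoints of this interval.
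They lie in $\partial K^*$ and agree with $f$ at~$a$.
They are nonzero because $f_1(b)=f_2(b)=f(b)>0$.
\end{proof}

\subsection{Occultation at a distance} \label{subsec:distance}

For the rest of Section~\ref{sec:trees} we are in the setting of Theorem~\ref{thm:tree}.
Paths in $\T$ are understood to be without backtracking.
We say that $v$ lies \emph{between} $u$ and~$w$ if it belongs to the path from $u$ to~$w$ and is different from both.

Every edge belongs to a triple of consecutive vertices, so the sets attached to adjacent vertices meet, by~\ref{O2}.
Starting from one vertex and moving outwards, we can therefore choose lifts $K_v$ of the sets $\Omega(v)$ so that
$$K_v\cap K_w\neq\varnothing \quad\text{whenever $v$ and $w$ are adjacent.}$$

\begin{proposition} \label{prop:distance}
If $v$ lies between $u$ and~$w$, then $K_v^+\subset K_u^*\cup K_w^*$.
\end{proposition}

\begin{proof}
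Let $u=v_0,v_1,\dots,v_n=w$ be the path from $u$ to~$w$, and let $f\in K_v^+$.
We use induction on $n\geq 2$.

If $n=2$, then by~\ref{O3} the form $f$ has no zero on one of the connected sets $\overline{K_u}\sm\{0\}$ and $\overline{K_w}\sm\{0\}$.
As this set meets~$K_v$, the form $f$ is positive on it.

Now let $n\geq 3$.
We assume that $f\notin K_u^*$, so that $f(a)\leq 0$ for some $a\in\overline{K_u}\sm\{0\}$, and we show that $f\in K_w^*$.
If $f\notin K_{v_1}^+$, then $v\neq v_1$, and the induction hypothesis for $(v_1,v,w)$ gives $f\in K_w^*$.
If $f\in K_{v_1}^+$, then by Lemma~\ref{lem:tilt} it is a convex combination of two forms $f_1,f_2\in K_{v_1}^+\sm K_{v_1}^*$ with $f_j(a)\leq 0$.
Since $f_j\notin K_u^*$, the case $n=2$ for $(u,v_1,v_2)$ gives $f_j\in K_{v_2}^*$.
Since $f_j\notin K_{v_1}^*$, the induction hypothesis for $(v_1,v_2,w)$ then gives $f_j\in K_w^*$.
As $K_w^*$ is convex, it contains~$f$.
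\end{proof}

\subsection{Convexity} \label{subsec:convex}

For an edge $e=\{v,w\}$, let $K_e$ be the convex hull of $K_v\cup K_w$ in~$V$.
It is an open convex cone.
We set $\widetilde{\Omega}:=\bigcup_e K_e$.

\begin{lemma} \label{lem:segment}
Let $v_0,\dots,v_n$ be a path in~$\T$, with first edge $e$ and last edge~$e'$.
For all $x\in K_e$ and $y\in K_{e'}$, and all $0<i<n$, the segment $[x,y]$ meets~$K_{v_i}$.
\end{lemma}

\begin{proof}
If not, we can separate the segment from the open convex cone $K_{v_i}$: there is a form $f\in K_{v_i}^+$ with $f(x)\leq 0$ and $f(y)\leq 0$.
Then $f\notin K_u^+$ for some endpoint $u$ of~$e$, and $f\notin K_w^+$ for some endpoint $w$ of~$e'$.
Neither $u$ nor $w$ can be~$v_i$, so $v_i$ lies between them.
This contradicts Proposition~\ref{prop:distance}.
\end{proof}

\begin{corollary} \label{cor:convex}
The open cone $\widetilde{\Omega}$ is convex.
\end{corollary}

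\begin{proof}
Let $x\in K_e$ and $y\in K_{e'}$, and let $v_0,\dots,v_n$ be a path with first edge $e$ and last edge~$e'$.
We show that $[x,y]\subset\widetilde{\Omega}$ by induction on~$n$.
If $n=1$, then $[x,y]\subset K_e$.
If $n\geq 2$, then Lemma~\ref{lem:segment} gives a point $z\in[x,y]\cap K_{v_1}$.
We have $[x,z]\subset K_e$, and $[z,y]\subset\widetilde{\Omega}$ by the induction hypothesis for the path $v_1,\dots,v_n$.
\end{proof}

\subsection{Proper convexity} \label{subsec:proper}

\begin{lemma} \label{lem:proper}
The cone $D:=\{f\in V^*\mid f\geq 0\text{ on }\widetilde{\Omega}\}$ has nonempty interior.
\end{lemma}

\begin{proof}
Removing an edge $\{u,v\}$ cuts $\T$ into two halves.
Let $H(u,v)$ be the convex cone of forms that are nonnegative on $K_z$ for every vertex $z$ in the half containing~$v$.
Then $D=H(u,v)\cap H(v,u)$, and Proposition~\ref{prop:distance} gives
\begin{equation} \label{eqn:half}
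K_v^+\sm K_u^* \subset H(u,v).
\end{equation}
We now fix consecutive vertices $u,v,w$, and note that $H(u,v)\subset H(v,w)$.

\smallskip\noindent
$\bullet$ \textbf{Step 1: find a common supporting form.}
The connected set $K_u$ meets $K_v$ and, by~\ref{O1}, is not contained in it.
So it contains a point of $\partial K_v$.
A form $g_0\in\Sigma(K_v)$ vanishing at this point takes both signs on~$K_u$, that is, $g_0\notin\overline{K_u^*}$.
In the same way there is a form $h_0\in\Sigma(K_v)\sm\overline{K_w^*}$, and $h_0\in K_u^*$ by Proposition~\ref{prop:distance}.
Thus the connected set $\Sigma(K_v)$ meets both $K_u^*$ and its complement, and so there exists
$$f\in\Sigma(K_u)\cap\Sigma(K_v).$$
We have $f\in H(u,v)\cap H(v,u)=D$ by \eqref{eqn:half}, and $f\in K_w^*$ by Proposition~\ref{prop:distance}.

\smallskip\noindent
$\bullet$ \textbf{Step 2: push it into the interior of~$D$.}
Perturbing $g_0$ and~$h_0$, we obtain forms $g\in K_v^*\sm\overline{K_u^*}$ and $h\in K_v^*\sm\overline{K_w^*}$.
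These two sets are open.
By \eqref{eqn:half}, the form $g$ is therefore interior to $H(u,v)$, hence to $H(v,w)$, and $h$ is interior to $H(w,v)$.

For small $\varepsilon>0$, the form $f-\varepsilon g$ lies in the open set~$K_w^*$.
It does not lie in the convex cone~$K_v^*$, since $g$ does and $f$ does not.
So it lies in $H(v,w)$ by \eqref{eqn:half}, and $f=(f-\varepsilon g)+\varepsilon g$ is interior to $H(v,w)$.
For small $\delta>0$, the form $f+\delta h$ is still interior to $H(v,w)$.
It is also interior to $H(w,v)$, because $f\in H(w,v)$ and $h$ is interior to this cone.
Hence it is interior to~$D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

\eqref{tree:1} Let $\varphi$ be an interior point of~$D$, as given by Lemma~\ref{lem:proper}.
All forms close to $\varphi$ are nonnegative on the closure of~$\widetilde{\Omega}$, so $\varphi$ is positive on the nonzero vectors of this closure.
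By compactness, $\varphi\geq c\,\Vert\cdot\Vert$ on $\widetilde{\Omega}$ for some $c>0$, where $\Vert\cdot\Vert$ is a fixed norm on~$V$.
Identify the affine chart $\PP(V)\sm\PP(\ker\varphi)$ with the affine hyperplane $\{\varphi=1\}$.
The cones $K_v$, $K_e$, and $\widetilde{\Omega}$ meet this hyperplane in bounded open sets, which are convex (for $\widetilde{\Omega}$ this is Corollary~\ref{cor:convex}).
These sets are $\Omega(v)$, $\Omega(e)$, and~$\Omega$.

\eqref{tree:2} and \eqref{tree:3} We have seen that the sets attached to adjacent vertices meet.
Let $v_0,\dots,v_n$ be a path with $n\geq 2$, with first edge $e$ and last edge~$e'$.
Then
\begin{equation} \label{eqn:inter}
\Omega(e)\cap\Omega(e')=\Omega(v_1)\cap\dots\cap\Omega(v_{n-1}).
\end{equation}
Indeed, the inclusion $\subset$ is Lemma~\ref{lem:segment} with $x=y$, and the reverse inclusion holds because $v_1\in e$ and $v_{n-1}\in e'$.
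It follows that $\Omega(v_0)\cap\Omega(v_n)$ is contained in $\Omega(v_0)\cap\Omega(v_2)$, which is empty by~\ref{O2}.
This proves~\eqref{tree:2}.
For $n=2$ and $n=3$, equation \eqref{eqn:inter} gives the first two cases of~\eqref{tree:3}.
For $n\geq 4$, its right-hand side is contained in $\Omega(v_1)\cap\Omega(v_3)=\varnothing$.
\qed

\section{The combination theorem for graphs of groups} \label{sec:groups}

In Section~\ref{subsec:action} we let a group act on the tree of Theorem~\ref{thm:tree}.
After recalling the Bass--Serre tree in Section~\ref{subsec:gog}, we prove the combination theorem in Section~\ref{subsec:main}.

\subsection{Adding a group action} \label{subsec:action}

Note that a representation $\rho$ into $\PGL(V)$ is discrete and faithful if and only if $\rho^{-1}(\mathcal{U})=\{1\}$ for some neighborhood $\mathcal{U}$ of the identity.

\begin{proposition} \label{prop:action}
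In the setting of Theorem~\ref{thm:tree}, let $\Gamma$ be a group acting on~$\T$, and let $\rho:\Gamma\to\PGL(V)$ be a representation with $\Omega(\gamma\cdot v)=\rho(\gamma)\cdot\Omega(v)$ for all $\gamma$ and~$v$.
Then $\rho(\Gamma)$ preserves~$\Omega$.
If $\rho$ is discrete and faithful on each vertex stabilizer, then it is discrete and faithful on~$\Gamma$.
\end{proposition}

\begin{proof}
The group $\rho(\Gamma)$ permutes the sets $\Omega(e)$, hence preserves their union.

For an edge $e=\{v,w\}$, consider the nonempty open set $O_e:=\Omega(v)\cap\Omega(w)$.
Among the endpoints of two distinct edges there are two distinct nonadjacent vertices, so the sets $O_e$ are pairwise disjoint by Theorem~\ref{thm:tree}.\eqref{tree:2}.
Fix two distinct edges $e,e'$ with a common vertex~$v$.
If $\rho(\gamma)$ is close enough to the identity, then $O_{\gamma\cdot e}=\rho(\gamma)\cdot O_e$ meets~$O_e$, and likewise for~$e'$.
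Thus $\gamma$ preserves $e$ and~$e'$, and so fixes~$v$.
Since $\rho$ is discrete and faithful on the stabilizer of~$v$, we get $\gamma=1$ as soon as $\rho(\gamma)$ is close enough to the identity.
\end{proof}

\subsection{Reminders: the Bass--Serre tree} \label{subsec:gog}

Let $\mathsf{Y}=(\mathsf{V},\mathsf{E})$ be a connected graph, possibly with loops and multiple edges, and let $\vec{\mathsf{E}}$ be its set of oriented edges.
An oriented edge $\se$ has an origin $\oo(\se)$, a terminus $\tm(\se)$, an opposite $\overline{\se}$, and an underlying edge $|\se|\in\mathsf{E}$.
A \emph{graph of groups} $(\boldsymbol{\Gamma},\mathsf{Y})$ consists of groups $\Gamma_{\sv}$ and $\Gamma_{|\se|}$, indexed by the vertices and edges of~$\mathsf{Y}$, and of injective homomorphisms $\iota_{\se}:\Gamma_{|\se|}\to\Gamma_{\oo(\se)}$.

Let $F$ be the quotient of the free product of the groups $\Gamma_{\sv}$ and of the free group on $\vec{\mathsf{E}}$ by the relations
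\begin{equation} \label{eqn:relations}
\overline{\se}=\se^{-1}, \qquad \iota_{\se}(\delta)\,\se=\se\,\iota_{\overline{\se}}(\delta) \qquad (\se\in\vec{\mathsf{E}},\ \delta\in\Gamma_{|\se|}).
\end{equation}
Fix a base vertex~$\sv_0$.
For $\sv\in\mathsf{V}$, let $\Pi_{\sv}\subset F$ be the set of products $r_0\se_1r_1\cdots\se_nr_n$, where $\se_1,\dots,\se_n$ is an edge path from $\sv_0$ to~$\sv$ (possibly empty, possibly with backtracking), $r_0\in\Gamma_{\sv_0}$, and $r_i\in\Gamma_{\tm(\se_i)}$ for $i\geq 1$.
The \emph{fundamental group} $\pi_1(\boldsymbol{\Gamma},\mathsf{Y},\sv_0)$ is the subgroup $\Pi_{\sv_0}$ of~$F$.

\begin{fact}[{\cite[Ch.\,I, \S\,5]{ser80}, \cite[\S\,1]{bas93}}] \label{fact:BS}
Each $\Gamma_{\sv}$ embeds in~$F$.
The graph $\T$ with vertex set $\bigsqcup_{\sv\in\mathsf{V}}\Pi_{\sv}/\Gamma_{\sv}$ and with edges
$$\{p\,\Gamma_{\oo(\se)},\ p\se\,\Gamma_{\tm(\se)}\} \qquad (\se\in\vec{\mathsf{E}},\ p\in\Pi_{\oo(\se)})$$
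is a tree.
The fundamental group acts on it by left multiplication, and the stabilizer of the vertex $p\,\Gamma_{\sv}$ is $p\,\Gamma_{\sv}\,p^{-1}$.
\end{fact}

\subsection{Statement and proof of the combination theorem} \label{subsec:main}

We call a triple $(\se,\gamma,\se')$ a \emph{turn} at $\sv\in\mathsf{V}$ if $\se,\se'$ are oriented edges with origin~$\sv$, if $\gamma\in\Gamma_{\sv}$, and if $\se\neq\se'$ or $\gamma\notin\iota_{\se}(\Gamma_{|\se|})$.

\begin{theorem}[{\cite[Th.\,3.4]{dgk}}] \label{thm:gog}
Let $(\boldsymbol{\Gamma},\mathsf{Y})$ be a graph of groups with base vertex~$\sv_0$, having at least one turn (see Remark~\ref{rem:degenerate}).
Let $\rho_{\sv}:\Gamma_{\sv}\to\PGL(V)$, for $\sv\in\mathsf{V}$, be discrete and faithful representations, and let $g_{\se}\in\PGL(V)$, for $\se\in\vec{\mathsf{E}}$, satisfy
$$g_{\overline{\se}}=g_{\se}^{-1} \quad\text{and}\quad \rho_{\oo(\se)}(\iota_{\se}(\delta))=g_{\se}\,\rho_{\tm(\se)}(\iota_{\overline{\se}}(\delta))\,g_{\se}^{-1} \quad\text{for all }\delta\in\Gamma_{|\se|}.$$
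Let $\underline{\rho}:F\to\PGL(V)$ be the representation that extends the $\rho_{\sv}$ and sends $\se$ to~$g_{\se}$, and let $\rho$ be its restriction to $\pi_1(\boldsymbol{\Gamma},\mathsf{Y},\sv_0)$.
Suppose that each $\rho_{\sv}(\Gamma_{\sv})$ preserves a properly convex open set~$\Omega_{\sv}$, and that for every turn $(\se,\gamma,\se')$ at every vertex~$\sv$, the triple
\begin{equation} \label{eqn:turn}
\big(g_{\se}\cdot\Omega_{\tm(\se)},\ \Omega_{\sv},\ \rho_{\sv}(\gamma)g_{\se'}\cdot\Omega_{\tm(\se')}\big)
\end{equation}
is in occultation position.
Then $\rho$ is discrete and faithful, each $\Omega_{\se}:=\Conv{\Omega_{\oo(\se)}\cup g_{\se}\cdot\Omega_{\tm(\se)}}$ is a well-defined properly convex open set, and
$$\Omega:=\bigcup_{\se\in\vec{\mathsf{E}}}\ \bigcup_{p\in\Pi_{\oo(\se)}}\underline{\rho}(p)\cdot\Omega_{\se}$$
is a properly convex open set preserved by the image of~$\rho$.
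\end{theorem}

\begin{proof}
Let $\T$ be the tree of Fact~\ref{fact:BS}.
Set $\Omega(p\,\Gamma_{\sv}):=\underline{\rho}(p)\cdot\Omega_{\sv}$ for $p\in\Pi_{\sv}$.
This is well defined because $\rho_{\sv}(\Gamma_{\sv})$ preserves~$\Omega_{\sv}$, and it is $\rho$-equivariant.

Any three consecutive vertices of $\T$ can be written as
\begin{equation} \label{eqn:consecutive}
p\se\,\Gamma_{\tm(\se)},\qquad p\,\Gamma_{\sv},\qquad p\gamma\se'\,\Gamma_{\tm(\se')},
\end{equation}
where $p\in\Pi_{\sv}$, $\gamma\in\Gamma_{\sv}$, and $\oo(\se)=\oo(\se')=\sv$.
Here $(\se,\gamma,\se')$ is a turn, for otherwise the first and third vertices would coincide by \eqref{eqn:relations}.
The three corresponding sets are the images under $\underline{\rho}(p)$ of those in \eqref{eqn:turn}, so they are in occultation position.
Moreover, $\T$ has at least three vertices: there exists a turn, and for this turn the vertices \eqref{eqn:consecutive} carry three distinct sets.

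Thus Theorem~\ref{thm:tree} applies.
Each $\Pi_{\oo(\se)}$ is nonempty, and for $p\in\Pi_{\oo(\se)}$ the two sets attached to the edge $\{p\,\Gamma_{\oo(\se)},p\se\,\Gamma_{\tm(\se)}\}$ are the images under $\underline{\rho}(p)$ of $\Omega_{\oo(\se)}$ and $g_{\se}\cdot\Omega_{\tm(\se)}$.
Hence the sets $\Omega_{\se}$ and~$\Omega$ are well defined, open, and properly convex.
On the stabilizer $p\,\Gamma_{\sv}\,p^{-1}$ of a vertex we have $\rho(p\gamma p^{-1})=\underline{\rho}(p)\rho_{\sv}(\gamma)\underline{\rho}(p)^{-1}$, so $\rho$ is discrete and faithful there.
Proposition~\ref{prop:action} gives the remaining assertions.
\end{proof}

The theorems on amalgamated free products and HNN extensions \cite[Th.\,1.3--1.4]{dgk} are the cases in which $\mathsf{Y}$ is a single edge or a single loop.

\begin{remark} \label{rem:degenerate}
The statement of \cite[Th.\,3.4]{dgk} asks only that $\mathsf{E}\neq\varnothing$.
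If $\mathsf{E}\neq\varnothing$ and there is no turn, then $\mathsf{Y}$ is a single edge with distinct endpoints, and both maps $\iota_{\se}$ are isomorphisms.
In that case $\rho=\rho_{\sv_0}$ is discrete and faithful by assumption.
However, the occultation hypothesis is then empty, and $\Omega_{\se}$ need not be defined: take trivial groups, and two properly convex open sets whose union contains a projective line.
This case must therefore be excluded from the assertions on convexity, as it is in \cite[Th.\,1.3, 2.7, 3.1]{dgk}.
\end{remark}

\begin{thebibliography}{DGK}

\bibitem[BC]{bc08}
M.~Baker, D.~Cooper, \emph{A combination theorem for convex hyperbolic manifolds, with applications to surfaces in $3$-manifolds}, J.~Topol.~1 (2008), 603--642.

\bibitem[BDL]{bdl18}
S.~A.~Ballas, J.~Danciger, G.-S.~Lee, \emph{Convex projective structures on nonhyperbolic three-manifolds}, Geom. Topol.~22 (2018), 1593--1646.

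\bibitem[Ba]{bas93}
H.~Bass, \emph{Covering theory for graphs of groups}, J.~Pure Appl. Algebra~89 (1993), 3--47.

\bibitem[BV]{bv}
P.-L.~Blayac, G.~Viaggi, \emph{Divisible convex sets with properly embedded cones}, arXiv:2302.07177.

\bibitem[DGK]{dgk}
J.~Danciger, F.~Gu\'eritaud, F.~Kassel, \emph{Combination theorems in convex projective geometry}, arXiv:2407.09439.

\bibitem[DK]{dk}
S.~Dey, M.~Kapovich, \emph{Klein--Maskit combination theorem for Anosov subgroups: Amalgams}, arXiv:2301.02354.

\bibitem[DT]{dt}
S.~Dey, K.~Tsouvalas, \emph{Anosov representations of amalgams}, arXiv:2504.21802.

\bibitem[Go]{gol90}
W.~M.~Goldman, \emph{Convex real projective structures on compact surfaces}, J.~Differential Geom.~31 (1990), 791--845.

\bibitem[Ka]{kap07}
M.~Kapovich, \emph{Convex projective structures on Gromov--Thurston manifolds}, Geom. Topol.~11 (2007), 1777--1830.

\bibitem[Kl]{kle83}
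F.~Klein, \emph{Neue Beitr\"age zur Riemann'schen Functionentheorie}, Math. Ann.~21 (1883), 141--218.

\bibitem[Ma]{mas88}
B.~Maskit, \emph{Kleinian groups}, Grundlehren der mathematischen Wissenschaften~287, Springer, 1988.

\bibitem[Se]{ser80}
J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Vi]{vin71}
E.~B.~Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv.~5 (1971), 1083--1119.

\end{thebibliography}

\end{document}
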